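\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

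\title{Invariant Einstein Metrics with Prescribed Boundary Metric on All Compact Cohomogeneity One Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let a compact Lie group $G$ act with cohomogeneity one on a compact connected manifold $M$ of dimension at least three with non-empty boundary. We prove that every $G$-invariant Riemannian metric on $\partial M$ is induced by a smooth $G$-invariant Einstein metric on $M$. Buttsworth proved this for $M=G/H\times[0,1]$ when the isotropy summands of $G/H$ are pairwise inequivalent. We make no assumption on the isotropy representation, and we allow an exceptional or singular orbit. When there is a singular orbit, the Einstein constant can be taken to be positive.
\end{abstract}

\section{Introduction}
Let $M$ be a compact manifold with boundary. The Dirichlet problem for Einstein metrics asks for a Riemannian metric $\bg$ on $M$ and a constant $\lambda$ such that
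\begin{equation}\label{EE}
Ric(\bg)=\lambda\bg
\end{equation}
and $\bg$ induces a given metric on $\partial M$. This is not an elliptic boundary-value problem, as Anderson explains in \cite{Anderson}. It is therefore useful to have classes of manifolds on which it can be solved for data of arbitrary size.

Cohomogeneity one manifolds, on which \eqref{EE} reduces to ordinary differential equations, are natural candidates. Buttsworth shows in \cite{But1} that any two invariant metrics on a compact homogeneous space $G/H$ are the boundary values of an invariant Einstein metric on $G/H\times[0,1]$, provided that $G/H$ is \emph{monotypic}, i.e., that its isotropy summands are pairwise inequivalent. He treats quasi-Einstein metrics under the same hypothesis in \cite{But2}. The hypothesis makes all invariant metrics simultaneously diagonal. It excludes, for example, general left-invariant metrics on Lie groups.

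The other compact cohomogeneity one manifolds with boundary are the homogeneous disc bundles. For these, the Dirichlet problem has been analysed within explicit families, such as the Taub--NUT and Taub--Bolt metrics, by Akbar and D'Eath \cite{AD}, Akbar \cite{Akbar}, and Akbar and Gibbons \cite{AG}. The general results we know of are local. Eschenburg and Wang \cite{EW} and Verdiani and Ziller \cite{VZ} solve the initial value problem near a singular orbit, and both papers impose a condition on the isotropy representation.

In this paper, we solve the invariant Dirichlet problem on every compact cohomogeneity one manifold with boundary. There are two difficulties beyond those in \cite{But1}. The first is the Codazzi equation, which is automatic for monotypic spaces, but in general makes the two-point problem for a metric $dt^2+g_t$ overdetermined. We let one boundary metric move in its orbit under the compact group $N(H)/H$, solve the other equations for each point of this orbit, and obtain the Codazzi equation at a critical point of the action. The second is that the metrics one can construct near a singular orbit induce very special metrics on the nearby orbits. We follow such solutions almost as far as a Kasner singularity, where a small change of the initial data has enough time to produce any desired boundary metric. When the singular orbit is a point, we use a shooting argument instead.

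Several tools come from general relativity. These are DeWitt's metric \cite{DeWitt}, the use of mean curvature as time \cite{York}, and the interpretation of the Codazzi equation as the vanishing of a momentum (see \cite{Jantzen}). Obtaining that equation by extremising over identifications of the slices goes back to the thin sandwich formulation of \cite{BSW}. For two-dimensional tori, the flat cone used in Section 3 appears in \cite{Waldron}.

\section{Preliminaries and the Main Result}
Let $G$ be a compact Lie group, not necessarily connected. Suppose that it acts smoothly on a compact connected manifold $M$ of dimension $d+1\ge3$ with non-empty boundary, and that the principal orbits $G/H$ have dimension $d$. The orbit space is an interval. By the slice theorem, $M$ is equivariantly diffeomorphic to
\[
G/H\times[0,1]\qquad\text{or}\qquad G\times_KD^{k+1},
\]
where in the second case $K$ acts orthogonally on the disc and $K/H=\mathbb{S}^k$. The orbit $G/K$ is called exceptional if $k=0$ and singular if $k\ge1$.

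\begin{theorem}\label{main}
Every $G$-invariant Riemannian metric $\hat g$ on $\partial M$ is induced by a smooth $G$-invariant Einstein metric on $M$. Moreover:

(i) If $M$ has no singular orbit, the volume of the Einstein metric can be prescribed to be any sufficiently small positive number.

(ii) If $M$ has a singular orbit, the Einstein constant can be taken to be positive.
\end{theorem}

The value of $\lambda$ cannot be prescribed in general: in the example of \cite[Section 5]{But1}, the boundary data determine it.

Let $\fm$ be the orthogonal complement of $\fh$ in $\fg$ for a bi-invariant metric, and let $\cM$ be the set of $\Ad(H)$-invariant inner products on $\fm$. We write bilinear forms as matrices using a fixed $Q\in\cM$. All matrices below commute with $\Ad(H)$. For $g\in\cM$, put $v=\sqrt{\det g}$, and let $r$ and $S$ be the Ricci endomorphism and the scalar curvature of the corresponding metric on $G/H$. Recall that $\dd S(u)=-\tr(rg^{-1}u)$.

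A matrix $W$ defines the vector field $W^*(g)=gW+W^Tg$ on $\cM$. Let $\Gamma$ be the identity component of $N(H)/H$. Its Lie algebra is the space $\fm_0$ of $\Ad(H)$-fixed vectors in $\fm$. It acts on $G/H$ by equivariant diffeomorphisms, and so it acts on $\cM$, preserving $v$ and $S$. The generators of this action are the fields $X^*:=(\ad_X)^*$ with $X\in\fm_0$. Each $\phi\in\Gamma$, acting on a boundary orbit, extends to an equivariant diffeomorphism of $M$ supported in a collar. Hence \emph{we may replace the prescribed metric on a boundary orbit by any point of its $\Gamma$-orbit}.

For a curve $g_t$ in $\cM$, let $L=\frac12g^{-1}g'$ be the shape operator and $\xi=\tr L=v'/v$ the mean curvature. The DeWitt metric on $\cM$ and the momentum of the curve are
\[
\cG(u,u)=\frac v4\left(\tr\big((g^{-1}u)^2\big)-\big(\tr g^{-1}u\big)^2\right),\qquad
\theta(u)=2\cG(g',u)=v\tr\big((L-\xi)g^{-1}u\big).
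\]
The form $\cG$ is non-degenerate because $d\ge2$. The metric $dt^2+g_t$ satisfies \eqref{EE} if and only if
\begin{align}
(vL)'&=v(r-\lambda),\label{E}\\
\xi^2-\tr L^2&=S-(d-1)\lambda,\label{C}\\
\theta(X^*)&=0\qquad\text{for all }X\in\fm_0;\label{M}
\end{align}
see \cite{EW}. Here \eqref{M} is the Codazzi equation $\operatorname{div}L=0$. Indeed, an invariant one-form vanishes precisely when it annihilates the invariant vector fields. These generate $\Gamma$, and an integration by parts gives \eqref{M}.

\begin{lemma}\label{basic}
(i) Along a solution of \eqref{E}, the quantities $v^2(\xi^2-\tr L^2-S+(d-1)\lambda)$ and $\theta(X^*)$, $X\in\fm_0$, are constant. For each trace-free $W$,
\begin{equation}\label{charge}
\theta(W^*)=2v\tr(LW),\qquad \theta(W^*)'=2v\tr(rW)=-v\,\dd S(W^*).
\end{equation}

(ii) Consider a smooth family of solutions of \eqref{E} and \eqref{C}, with fixed $\lambda$, on varying intervals $[t_0,t_1]$. The differential of
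\[
\mathcal{A}=\int_{t_0}^{t_1}\big(\cG(g',g')-vS+(d-1)\lambda v\big)\,dt
\]
is $\theta_{t_1}(\dd g_{t_1})-\theta_{t_0}(\dd g_{t_0})$.

(iii) Solutions of \eqref{E} and \eqref{C} satisfy $v''=v(S-d\lambda)$ and $\xi'=-\tr L^2-\lambda$. If $\lambda>0$, the maximal interval of existence ends at a finite time $T$. As $t\to T$, the function $v$ is bounded above and $g_t$ does not stay in a compact subset of $\cM$.
\end{lemma}
\begin{proof}
Part (i) follows by differentiating and using the formula for $\dd S$. For (ii), note that \eqref{C} says that the Lagrangian has zero energy. Given \eqref{C}, its Euler--Lagrange equation reads
\begin{equation}\label{EL}
\big(v(L-\xi)\big)'=v\big(r-S+(d-1)\lambda\big),
\end{equation}
which is equivalent to \eqref{E}. So (ii) is the usual first variation formula. The identities in (iii) come from \eqref{C} and the trace of \eqref{E}. They give $\xi'\le-\xi^2/d-\lambda$, so $T$ is finite and $v$ is bounded above. If $g_t$ stayed in a compact set, \eqref{E} would bound $L$ and the solution would extend.
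\end{proof}

We will also use the following standard fact about regular singular equations.

\begin{lemma}\label{series}
Let $P$ be a monic quadratic polynomial with matrix coefficients such that $P(j)$ is invertible for $j=4,6,\dots$. Let $F$ be an analytic map that vanishes to second order at the origin. If $P(2)\psi_*=e$, then
\[
P(t\partial_t)\psi=t^2e+F(t^2,\psi,t\psi')
\]
has a unique even analytic solution $\psi=\psi_*t^2+O(t^4)$, which depends continuously on $\psi_*$.
\end{lemma}
\begin{proof}
Write $\psi=\psi_*t^2+\chi$, and give the even series $\chi=\sum_{j\ge4}\chi_jt^j$ the norm $\sum j|\chi_j|R^j$. For small $R$, locally uniformly in $\psi_*$, the map $\chi\mapsto P(t\partial_t)^{-1}F$ is a contraction of the ball of radius $R^3$.
\end{proof}

Finally, we need two consequences of the classification of compact groups acting transitively and linearly on spheres; see \cite[Chapter 7]{Besse} and \cite{Ziller}.

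\medskip
\noindent(S1) Every invariant vector field is a Killing field of the round metric.

\medskip
\noindent(S2) An invariant metric that is not a multiple of the round metric has one of two forms. Either it is obtained from such a multiple by rescaling the fibres of a complex or octonionic Hopf fibration, or the sphere is $\mathbb{S}^{4n-1}$ and the effective group contains the standard $Sp(n)$ as a normal subgroup.

\section{Manifolds Without a Singular Orbit}
In this section, we prove Theorem \ref{main} when all orbits are hypersurfaces. For curves $g:[0,1]\to\cM$ with parameter $s$, consider
\[
E_\eps(g)=\int_0^1\big(v\,\cG(\partial_sg,\partial_sg)-\eps^2S\big)\,ds.
\]
Take a critical curve with $\eps>0$. Define $t$ by $v\,dt=\eps\,ds$, and define $\lambda$ by writing the conserved energy as
\[
v\,\cG(\partial_sg,\partial_sg)+\eps^2S=\eps^2(d-1)\lambda.
\]
This identity is \eqref{C}, and the Euler--Lagrange equation of $E_\eps$ is then \eqref{EL}. So the curve solves \eqref{E} and \eqref{C}. The momentum associated with $E_\eps$ is $\eps\theta$, and the volume of $dt^2+g_t$ is a fixed multiple of $\eps$.

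\begin{lemma}\label{twopoint}
Let $\mathcal{U}\subset\cM$ be open and relatively compact. For all small $\eps\ge0$, any $g_0,g_1\in\mathcal{U}$ are joined by a critical curve of $E_\eps$ that depends smoothly on $(g_0,g_1)$. This choice of curve commutes with reversal of $s$, and with the action of any element of $N(H)/H$ preserving $\mathcal{U}$.
\end{lemma}
\begin{proof}
Write $g=v^{2/d}\bar g$, where $\bar g$ lies in $\cM_1=\{\det=1\}$. Then
\[
v\,\cG=\frac{d-1}{d}\left(-\dd v^2+v^2|\dd\bar g|^2\right),\qquad|\dd\bar g|^2=\frac{d}{4(d-1)}\tr\big((\bar g^{-1}\dd\bar g)^2\big).
\]
The space $\cM_1$ is a complete totally geodesic submanifold of $SL(d,\mathbb{R})/SO(d)$. Hence $\bar g_1=\exp_{\bar g_0}Z$ for a unique $Z$, which depends smoothly on the endpoints. The cone over a geodesic of $\cM_1$ is totally geodesic for $v\,\cG$. It is isometric to the interior of the future light cone in the Minkowski plane, which is convex. The segment from $(v_0,0)$ to $(v_1\cosh|Z|,v_1\sinh|Z|)$ is therefore a critical curve of $E_0$ from $g_0$ to $g_1$. Its initial velocity is
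\[
\partial_sv=v_1\cosh|Z|-v_0,\qquad\partial_s\bar g=\frac{v_1}{v_0}\frac{\sinh|Z|}{|Z|}Z.
\]
This formula is a smooth right inverse of the exponential map of $v\,\cG$ at $g_0$, so that map has invertible differential at this velocity. By the implicit function theorem and compactness, for small $\eps$ there is a unique nearby critical curve of $E_\eps$ with the same endpoints, and it depends smoothly on them. The symmetry properties hold for $\eps=0$, and follow for small $\eps$ from uniqueness.
\end{proof}

Suppose that $M=G/H\times[0,1]$, with boundary data $\hat g_0$ and $\hat g_1$. Fix a small $\eps>0$. For $\phi\in\Gamma$, let $f(\phi)$ be the value of $E_\eps$ on the curve from $\hat g_0$ to $\phi\cdot\hat g_1$. The derivatives of $f$ along the generators of $\Gamma$ are the numbers $\eps\theta(X^*)$ at the final point. Since $\Gamma$ is compact, $f$ has a critical point. There, \eqref{M} holds at the final point, and hence along the whole curve by Lemma \ref{basic}. This gives the required Einstein metric.

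If $M$ has an exceptional orbit, the non-trivial element $\iota$ of $K/H\subset N(H)/H$ acts freely on $G/H$. The manifold $M$ is the quotient of $G/H\times[0,1]$ by $(x,s)\mapsto(\iota x,1-s)$. Use the curve from $\iota\cdot(\phi\cdot\hat g)$ to $\phi\cdot\hat g$. By Lemma \ref{twopoint}, the resulting metric descends to $M$. By the same symmetry, the two endpoints contribute equally to the derivatives of $f$, which are now $2\eps\theta(X^*)$. A critical point of $f$ again gives an Einstein metric.

\section{A Model Disc Bundle}
In this section and the next, $M=G\times_KD^{k+1}$ with $k\ge1$ and $m=\dim G/K\ge1$. We fix $\lambda=d=k+m$. Write $\fm=\fp\oplus\fn$, where $\fk=\fh\oplus\fp$ and $\fn=\fk^\perp$. Choose $Q=Q_\fp\oplus Q_\fn$, where $Q_\fp$ is the metric of the unit sphere and $Q_\fn$ is $\Ad(K)$-invariant.

The singular orbit of our solution will be very large. Let $I_\eps$ be the identity on $\fk$ and multiplication by $\eps$ on $\fn$. We replace the Lie bracket with $I_\eps^{-1}[I_\eps\cdot,I_\eps\cdot]$. Equivalently, from now on a matrix $g\in\cM$ stands for the metric $I_\eps^{-1}gI_\eps^{-1}$ on $G/H$. We write $r_\eps$ for the Ricci endomorphism of the new bracket, and we also use this bracket to define $S$ and $X^*$. The new bracket is polynomial in $\eps$. For $\eps=0$ it belongs to the group $K\ltimes\fn$, acting on $D^{k+1}\times\fn$.

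Let $\cN$ be the set of $\Ad(K)$-invariant inner products on $\fn$. Let $\mathcal{W}$ be the set of trace-free endomorphisms of $\fn$ commuting with $\Ad(K)$, extended by zero on $\fp$. These generate automorphisms of $K\ltimes\fn$, so $\dd S(W^*)=0$ when $\eps=0$. That is,
\begin{equation}\label{rW}
\tr\big(r_0(g)W\big)=0\qquad\text{for all }g\in\cM,\ W\in\mathcal{W}.
\end{equation}
For the rest of this section, $\eps=0$. Our model solutions are
\[
\bg^h=dt^2+g^h_t,\qquad g_t^h=a(t)^2Q_\fp\oplus b(t)^2h,\qquad h\in\cN.
\]

\begin{lemma}\label{model}
There are positive functions $a,b$ on an interval $(0,T)$ for which $\bg^h$ is Einstein and smooth at $t=0$. They satisfy $a'>0$, and $\xi\to-\infty$ as $t\to T$. Put $\sigma=\ln(-\xi)$ near $T$. There are constants $p>0$, $q\ge0$ and $a_\infty>0$, with $kq-mp=-1$ and $kq^2+mp^2=1$, such that
\[
e^{-\sigma}L=B_*+O(e^{-2\sigma}),\qquad e^{-q\sigma}a\to a_\infty,\qquad e^{p\sigma}b\to a_\infty,
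\]
where $B_*=q\,\mathrm{Id}_\fp\oplus(-p)\,\mathrm{Id}_\fn$. The functions $v$, $T-t$ and $e^{-\sigma}$ are comparable near $T$.
\end{lemma}
\begin{proof}
Equation \eqref{E} reads
\[
(va'/a)'=v\big((k-1)a^{-2}-\lambda\big),\qquad(vb'/b)'=-\lambda v.
\]
For the unknowns $\ln(a/t)$ and $\ln b$, this has the form in Lemma \ref{series}. The matrix $P(j)$ is triangular, with diagonal entries $(j+1)(j+2k-2)$ and $j(j+k-1)$. We obtain a solution for which $a/t$ and $b$ are even and $a'(0)=1$, so the metric is smooth. Equation \eqref{C} follows from Lemma \ref{basic}(i) by letting $t\to0$, and \eqref{M} holds because $L$ is parallel on each orbit. Let $(0,T)$ be the maximal interval of existence.

If $m=1$, the solution is $a=\sin t$, $b=\cos t$. If $m\ge2$ and $a'$ had a first zero, then $(k-1)a^{-2}\le\lambda$ there, and \eqref{C} would give $m(m-1)(b'/b)^2\le(1-m)\lambda<0$. So $a'>0$ in all cases, and $r$ is bounded near $T$.

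By \eqref{E}, $vL$ has a limit $\Pi$ at $T$, and $\Pi$ is negative on $\fn$. Thus $v'=\tr(vL)$ is bounded and $v$ has a limit, which is zero by Lemma \ref{basic}(iii). Equation \eqref{C} gives $(\tr\Pi)^2=\tr\Pi^2>0$, so $v'\to\tr\Pi<0$. The last assertion follows, and so does the estimate $vL=\Pi+O(e^{-2\sigma})$. Set $B_*=-\Pi/\tr\Pi$. Since $d\sigma/dt=e^{\sigma}(1+O(e^{-2\sigma}))$, integration shows that $e^{-q\sigma}a$ and $e^{p\sigma}b$ have positive limits. We multiply $b$ by a constant to make these equal.
\end{proof}

Put $c=p+q$. Since $p^2+q^2\le1$, we have
\begin{equation}\label{c2}
0<c<2.
\end{equation}

Next we linearise at the model. Write a variation of $g_t^h$ as
\[
u=\begin{pmatrix}a^2(2\alpha Q_\fp+\eta_1)&b^2A^Th\\ b^2hA&b^2(2\beta h+\eta_2)\end{pmatrix},
\]
where $\eta_1$ and $\eta_2$ are trace-free with respect to $Q_\fp$ and $h$. By $K$-equivariance, we view $\eta_1$ as a symmetric tensor on the unit sphere $\mathbb{S}^k$, $\eta_2$ as a matrix-valued function, and $A$ as an $\fn$-valued one-form. Let $A=A_e+A_c$ be the splitting into exact and coclosed parts. By (S1), the vectors $X^*$ at $g^h_t$ are exactly the variations whose only non-zero component is $A_e$. Also by (S1), the divergence of $\eta_1$ is dual to a Killing field. A divergence is $L^2$-orthogonal to Killing fields, so $\eta_1$ is divergence-free.

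Let $\Delta_1=\nabla^*\nabla+2$, and let $\Delta_2$ be the non-negative Laplacian on functions. Apply the standard formula for the variation of the Ricci tensor \cite[1.174]{Besse} on $\mathbb{S}^k\times\fn$. The trace-free parts of the diagonal blocks of the variation of $r_0$ are $\frac12a^{-2}\Delta_1\eta_1$ and $\frac12a^{-2}h^{-1}\Delta_2\eta_2$. The upper right block is $\frac12a^{-4}b^2(\dd^*\dd A)^Th$, and the corresponding block in the variation of $L$ is $\frac12a^{-2}b^2(A')^Th$. Thus the linearisation of \eqref{E} and \eqref{C} decouples into
\begin{equation}\label{lin}
(v\eta_i')'=va^{-2}\Delta_i\eta_i,\qquad(vb^2a^{-2}A')'=vb^2a^{-4}\,\dd^*\dd A
\end{equation}
and a system for $(\alpha,\beta)$. With $\gamma=k\alpha+m\beta$, the latter system implies
\begin{equation}\label{iso}
(v\beta')'=-v\frac{b'}b\gamma',\qquad(a^2\gamma')'=2ma^2\left(\frac{a'}a-\frac{b'}b\right)\beta'.
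\end{equation}
The second of these is the linearisation of $\xi'=-\tr L^2-\lambda$. The linearisation of \eqref{M} is $A_e'=0$.

By a \emph{mode}, we mean a component $f$ of $\eta_1$, $\eta_2$, $A_e$ or $A_c$ in an eigenbasis of the corresponding operator in \eqref{lin}. It satisfies $(\Omega f')'=\Lambda\Omega a^{-2}f$ with $\Lambda\ge0$, where $\Omega=v$ for $\eta_i$ and $\Omega=vb^2a^{-2}$ for $A$. We call $\Omega f'$ its flux. The modes of $\eta_2$ in $\ker\Delta_2$, which are the $\Ad(K)$-invariant ones, will be called \emph{neutral}.

Fix $t_0\in(0,T)$, and let $D$ be the closed disc of radius $t_0$.

\begin{lemma}\label{regular}
Every smooth invariant solution of the linearisation of \eqref{EE} at $\bg^h$ on $D\times\fn$ has the form $u_0+\mathcal{L}_Y\bg^h$. Here $Y$ is a smooth invariant vector field, and $u_0$ is a solution of the linear system above with the following properties on $(0,T)$.

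(i) We have $\alpha=0$ and $A_e=0$, and $\beta$ is constant.

(ii) Each non-neutral mode either vanishes identically or, after a change of sign, is positive and has positive non-decreasing flux. Each neutral mode is constant.
\end{lemma}
\begin{proof}
Let $u$ be the given solution. Pull $\bg^h+su$ back by its normal exponential map along $\{0\}\times\fn$, and differentiate at $s=0$. This gives a smooth invariant solution $u_0=u-\mathcal{L}_Y\bg^h$ with $u_0(\partial_t,\cdot)=0$. By continuity, at the centre of $D$ the tensor $u_0$ annihilates all vectors tangent to $D$. So its components are smooth on $[0,t_0]$, with $\alpha(0)=0$ and $A=O(t^2)$. They extend to $(0,T)$ as solutions of linear equations. In particular, $A_e=0$.

Integrating \eqref{iso} from $0$ gives $\sup|\gamma'|\le C\sup|\beta'|$ and $\sup|\beta'|\le Ct\sup|\gamma'|$ on $[0,t]$. So $\beta'$ and $\gamma'$ vanish near $0$, and therefore everywhere. This proves (i).

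For any mode, $\Omega ff'\to0$ as $t\to0$, so
\[
\Omega ff'=\int_0^t\Omega\big(f'^2+\Lambda a^{-2}f^2\big).
\]
Unless $f$ is constant and $\Lambda f=0$, this is positive for all $t>0$. Then $f$ and $f'$ have the same fixed sign, and the equation shows that the flux is monotone. A constant mode of $A$ is zero because $A(0)=0$. The flux of a neutral mode is constant and tends to zero at $t=0$. This proves (ii).
\end{proof}

\section{General Disc Bundles}
We now construct one family of solutions near the singular orbit and another starting from the boundary, and we match them at $t=t_0$.

Choose $t_0$ so small that the lowest Dirichlet eigenvalue of $\bg^h$ on invariant functions on $D\times\fn$ exceeds $\lambda$. This condition does not depend on $h$. Let $\cB_\bg=\delta_\bg+\frac12\dd\tr_\bg$ be the Bianchi operator. By Kato's inequality, the operator
\begin{equation}\label{gauge}
2\cB_\bg\delta^*_\bg=\nabla^*\nabla-Ric(\bg)
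\end{equation}
is injective for $\bg=\bg^h$ on invariant one-forms that vanish at the boundary. The next proof uses the Bianchi gauge as in \cite{Anderson}.

\begin{lemma}\label{inner}
Let $\cN_0\subset\cN$ be compact. There is a neighbourhood $\mathcal{U}\subset\cM$ of $\{g^h_{t_0}:h\in\cN_0\}$ with the following property. For $g\in\mathcal{U}$ and small $\eps\ge0$, there is a smooth invariant solution of \eqref{EE} with boundary metric $g$, defined on $G\times_KD$ if $\eps>0$ and on $D\times\fn$ if $\eps=0$. It depends smoothly on $(\eps,g)$, and equals $\bg^h$ at $(0,g^h_{t_0})$ for $h\in\cN_0$. Its momentum at the boundary defines an exact one-form $\vartheta_\eps$ on $\mathcal{U}$, and $\vartheta_0(W^*)=0$ for all $W\in\mathcal{W}$.
\end{lemma}
\begin{proof}
Use the chart $(w,X)\mapsto[\exp(\eps X),w]$, with $w\in D$ and $X\in\fn$. Restriction to $X=0$ identifies invariant tensor fields with $K$-equivariant maps from $D$ to the tensors on $\mathbb{R}^{k+1}\oplus\fn$. The value at $(w,X)$ is the pullback of the value at $(w,0)$ under
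\[
(\dot w,\dot X)\mapsto\big(\dot w+\eps(E\dot X)_\fk\cdot w,\ (E\dot X)_\fn\big),\qquad E=\sum_{j\ge0}\frac{(-\eps\ad_X)^j}{(j+1)!},
\]
where $\ad$ refers to the original bracket. This map is smooth in $\eps$ and is the identity for $\eps=0$. Natural differential operators on invariant tensors therefore become operators on $D$ that depend smoothly on $\eps$, including at $\eps=0$.

Choose a smooth map $g\mapsto h(g)\in\cN$ with $h(g^h_{t_0})=h$, for example by averaging $b(t_0)^{-2}g|_\fn$ over $K$. Let $\bar\bg$ be the invariant metric that agrees with $\bg^{h(g)}$ along $X=0$. We look for an invariant $\bg$ of class $C^{3,1/2}$ such that
\begin{equation}\label{BVP}
Ric(\bg)-\lambda\bg+\delta_\bg^*\cB_{\bar\bg}(\bg)=0,\qquad\bg\text{ induces }g,\qquad\cB_{\bar\bg}(\bg)|_{\partial D}=0.
\end{equation}
At the model, the linearisation of the first equation is $\frac12\Delta_L-\lambda$, where $\Delta_L$ is the Lichnerowicz Laplacian. With all components of the unknown prescribed on $\partial D$, this is Fredholm of index zero on equivariant tensors. Since $K$ is transitive on $\partial D$, the boundary values lie in a finite-dimensional space. The boundary conditions in \eqref{BVP} take values in a space of the same dimension. So the linearisation of \eqref{BVP} is a finite-rank perturbation of an operator of index zero.

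Let $u$ be in its kernel. Applying $\cB_{\bg^h}$ and using the injectivity of \eqref{gauge}, we get $\cB_{\bg^h}u=0$. Hence $u=u_0+\mathcal{L}_Y\bg^h$ as in Lemma \ref{regular}. The variation of the boundary metric is
\[
u_0(t_0)+y_0\,(g^h_t)'|_{t=t_0}+X^*=0,
\]
where $y_0$ is the normal component of $Y$ and $X\in\fm_0$ comes from its tangential component. The $\alpha$-component gives $y_0=0$, since $a'>0$. The $A_e$-component gives $X^*=0$. Thus $u_0(t_0)=0$, and Lemma \ref{regular} implies $u_0=0$. By (S1) and $X^*=0$, the boundary value of $Y$ is the sum of an invariant rotation field and a constant $K$-fixed vector of $\fn$. It therefore extends to an invariant Killing field of $\bg^h$. Subtracting this field from $Y$ and using \eqref{gauge} again, we find $u=0$.

The implicit function theorem now solves \eqref{BVP} near the given compact set. The solutions are smooth by elliptic regularity in the interior, and because the equation is a regular ODE near the boundary. The eigenvalue inequality persists for nearby $(\eps,\bg)$, and so does the injectivity of \eqref{gauge}. The Bianchi identity then gives $\cB_{\bar\bg}(\bg)=0$, so $\bg$ is Einstein.

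At an Einstein metric, the first variation of the action
\[
-\int\big(S(\bg)-(d-1)\lambda\big)-2\int_{\partial}\xi
\]
is a constant multiple of the boundary momentum applied to the variation of the boundary metric. For $\eps=0$, we integrate over the quotient by a fixed lattice in $\fn$. Hence $\vartheta_\eps$ is exact. When $\eps=0$, pulling a solution back by $e^{sW}$ does not change its action, because $\det e^{sW}=1$. This gives $\vartheta_0(W^*)=0$.
\end{proof}

We turn to the solutions that start from the boundary. Let $\ell$ be large, and set
\[
\eps=e^{-c\ell}.
\]
We use $\sigma=\ln(-\xi)$ as the independent variable and put $B=e^{-\sigma}L$. Equation \eqref{E} becomes
\begin{equation}\label{york}
\partial_\sigma g=2\kappa gB,\qquad\partial_\sigma B=\kappa e^{-2\sigma}\big(r_\eps-\lambda+(S-d\lambda)B\big),
\end{equation}
where $\kappa=\big(1-e^{-2\sigma}(S-d\lambda)\big)^{-1}$. For $\nu:\fn\to\fp$, let $U_\nu=\left(\begin{smallmatrix}1&\nu\\0&1\end{smallmatrix}\right)$, and abbreviate $U=U_{e^{-c\sigma}\nu}$. Define new unknowns $x=x_1\oplus x_2$, $y=y_1\oplus y_2$, $z$ and $\nu$ by
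\[
g=U^T\big(e^{2q\sigma}x_1\oplus e^{-2p\sigma}x_2\big)U,\qquad
UBU^{-1}=B_*+\begin{pmatrix}y_1&z^\dagger\\z&y_2\end{pmatrix}.
\]
Self-adjointness of $B$ gives $z^\dagger=e^{-2c\sigma}x_1^{-1}z^Tx_2$. Put $\tilde g=U_\nu^TxU_\nu$ and $J=I_{e^{-c\sigma}}$. Then $JU=U_\nu J$, and
\begin{equation}\label{scale}
g=e^{2q\sigma}J\tilde gJ,\qquad r_\eps(g)=e^{-2q\sigma}J^{-1}r_{\eps e^{c\sigma}}(\tilde g)J,\qquad v=e^{-\sigma}\sqrt{\det x}.
\end{equation}
In particular, at $\sigma=\ell$ the matrix $g$ stands for the metric $e^{2q\ell}\tilde g$ on $G/H$.

With $R=U(\partial_\sigma B)U^{-1}$, the system \eqref{york} reads
\begin{align*}
\partial_\sigma x&=2x\big(\kappa y+(\kappa-1)B_*\big),&\partial_\sigma y&=(2\kappa z^\dagger z+R_{11})\oplus(-2\kappa zz^\dagger+R_{22}),\\
\partial_\sigma z&=R_{21},&\partial_\sigma\nu&=c\nu+2\kappa e^{c\sigma}z^\dagger.
\end{align*}
For $\sigma\le\ell$ we have $\eps e^{c\sigma}\le1$. So \eqref{scale} shows that, for $(x,y,z,\nu)$ in a compact set, $R_{11}$ and $R_{22}$ are $O(e^{-2\sigma})$ and $R_{21}$ is $O(e^{(c-2)\sigma})$. The system therefore has the form
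\begin{equation}\label{normal}
\partial_\sigma x=2xy+\cE_1,\qquad\partial_\sigma y=\cE_2,\qquad\partial_\sigma z=\cE_3,\qquad\partial_\sigma\nu=c\nu+\cE_4.
\end{equation}
For large $\sigma$, the $\cE_i$ are smooth functions of $\sigma$ and $(\eps e^{c\sigma},x,y,z,\nu)$. On compact sets of the latter variables, they and all their derivatives are $O(e^{-c_0\sigma})$, where $c_0=\min\{c,2-c\}$ is positive by \eqref{c2}.

For $\phi\in\Gamma$, write $\phi\cdot\hat g=U_{\hat\nu}^T\hat xU_{\hat\nu}$ with $\hat x=\hat x_1\oplus\hat x_2$, using the original identification of $\cM$ with the metrics on $G/H$. We consider parameters $\varpi=(\phi,\rho,\omega,\zeta)$. Here $\rho>0$, the matrix $\omega=\omega_1\oplus\omega_2$ is $\hat x$-self-adjoint with $\tr\omega_1=\tr\omega_2=0$, and $\zeta:\fp\to\fn$. For fixed $\phi$, they form a manifold of dimension $\dim\cM-1$. Impose the final conditions
\begin{equation}\label{final}
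x(\ell)=\rho\hat x,\qquad\nu(\ell)=\hat\nu,\qquad z(\ell)=\zeta,\qquad y(\ell)=y_\ell:=\frac\omega\ell+\mu\Big(B_*+\frac1d\Big).
\end{equation}
Then $\tr B=-1$, as it must be. Equation \eqref{C} at $\sigma=\ell$ is
\[
\frac{d-1}{d}\big(1-(1+\mu)^2\big)=\frac{\tr\omega^2}{\ell^2}+2\tr(z^\dagger z)+e^{-2\ell}\big(S-(d-1)\lambda\big).
\]
We let $\mu$ be the small root. It is $O(\ell^{-2})$, together with its derivatives in $\varpi$. The resulting solution satisfies \eqref{E} and \eqref{C}, and it ends at a multiple of $\phi\cdot\hat g$.

\begin{lemma}\label{outer}
Let $\varpi$ range over a compact set. There is $\sigma_1$ such that, for large $\ell$, the solution exists on $[\sigma_1,\ell]$ and has the following properties.

(i) As $\ell\to\infty$, it converges with its derivatives in $\varpi$, locally uniformly in $\sigma$, to the unique solution of \eqref{normal} with $\eps=0$ for which $\nu$ is bounded and
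\[
x\to\rho\hat xe^{-2\omega},\qquad y\to0,\qquad z\to\zeta\qquad\text{as }\sigma\to\infty.
\]
These three limits may be differentiated in $\varpi$, and the derivatives of $\nu$ in $\varpi$ are bounded.

(ii) For $W\in\mathcal{W}$, we have
\[
\theta(W^*)|_{\sigma=\sigma_1}=\frac2\ell\sqrt{\det(\rho\hat x)}\,\tr(\omega_2W)+O(\eps)
\]
in the $C^1$ norm with respect to $\varpi$.
\end{lemma}
\begin{proof}
The problem \eqref{normal}, \eqref{final} is equivalent to
\begin{gather*}
y=y_\ell-\int_\sigma^\ell\cE_2,\qquad z=\zeta-\int_\sigma^\ell\cE_3,\qquad\nu=e^{c(\sigma-\ell)}\hat\nu-\int_\sigma^\ell e^{c(\sigma-s)}\cE_4\,ds,\\
x=\rho\hat xe^{2(\sigma-\ell)y_\ell}-\int_\sigma^\ell\Big(\cE_1-2x\int_s^\ell\cE_2\Big)e^{2(\sigma-s)y_\ell}\,ds.
\end{gather*}
We extend the $\cE_i$ to non-symmetric $x$ by symmetrising. Since $\ell y_\ell\to\omega$ smoothly, the exponential factors and their derivatives in $\varpi$ are uniformly bounded. The terms without integrals take values in a fixed compact set, on which $x$ is positive definite. On a small fixed neighbourhood of these terms in the supremum norm on $[\sigma_1,\ell]$, the integral terms and their derivatives are $O(e^{-c_0\sigma_1})$. For large $\sigma_1$, the equations therefore define a contraction, uniformly in $\ell$. Its fixed point and all the derivatives of the fixed point in $\varpi$ are bounded independently of $\ell$.

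By the Arzel\`a--Ascoli theorem and dominated convergence, subsequences converge to solutions of
\begin{gather*}
y=-\int_\sigma^\infty\cE_2,\qquad z=\zeta-\int_\sigma^\infty\cE_3,\qquad\nu=-\int_\sigma^\infty e^{c(\sigma-s)}\cE_4\,ds,\\
x=\rho\hat xe^{-2\omega}-\int_\sigma^\infty\Big(\cE_1-2x\int_s^\infty\cE_2\Big)ds
\end{gather*}
with $\eps=0$. These equations are equivalent to the asymptotic problem in (i), and the same contraction estimate shows that their solution is unique. Differentiating them gives the rest of (i).

At $\sigma=\ell$, formulas \eqref{charge}, \eqref{scale} and \eqref{final} give
\[
\theta(W^*)=2\sqrt{\det(\rho\hat x)}\,\Big(\frac1\ell\tr(\omega_2W)+\eps\tr(\zeta\hat\nu W)\Big).
\]
Since $W$ commutes with $J$, equations \eqref{rW} and \eqref{scale} show that $\tr(r_\eps W)=O(\eps e^{c\sigma})$, together with its derivatives in $\varpi$. By \eqref{charge}, $\partial_\sigma\theta(W^*)=O(\eps e^{(c-2)\sigma})$. Integrating and using \eqref{c2}, we obtain (ii).
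\end{proof}

By Lemma \ref{model}, the limit in Lemma \ref{outer} is the model $\bg^h$ when
\begin{equation}\label{limitmodel}
\zeta=0,\qquad\rho\hat xe^{-2\omega}=a_\infty^2(Q_\fp\oplus h).
\end{equation}
For fixed $\phi$, the first block of \eqref{limitmodel} determines $\rho$ and $\omega_1$. The second block then determines $\det h$. Let $\cN_\phi\subset\cN$ consist of the inner products with this determinant. Each $h\in\cN_\phi$ determines $\omega_2$.

The set $\cN_\phi$ is a complete totally geodesic submanifold of the Hadamard manifold of all inner products on $\fn$, with the metric $\tr((h^{-1}\dd h)^2)$. Hence the function
\[
f_\phi(h)=\tfrac12\operatorname{dist}\big(h,a_\infty^{-2}\rho\hat x_2\big)^2
\]
has a unique minimum $h_\phi$ on $\cN_\phi$. This minimum is non-degenerate and depends smoothly on $\phi$. The fields $W^*$ with $W\in\mathcal{W}$ span the tangent spaces of $\cN_\phi$, and
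\begin{equation}\label{grad}
\dd f_\phi(W^*)=-4\tr(\omega_2W).
\end{equation}
Let $\varpi_\phi$ be the parameter given by \eqref{limitmodel} with $h=h_\phi$. We apply Lemma \ref{inner} to $\cN_0=\{h_\phi:\phi\in\Gamma\}$, and Lemma \ref{outer} to a compact neighbourhood of $\{\varpi_\phi:\phi\in\Gamma\}$.

Let $\tau_0$ be the $t$-distance in the model from $t=t_0$ to $\sigma=\sigma_1$. For $(\varpi,\tau)$ near $(\varpi_\phi,\tau_0)$, continue the solution of Lemma \ref{outer} backwards from $\sigma_1$ through a $t$-distance $\tau$. Denote the resulting metric and momentum by $g_\ell$ and $\theta_\ell$, and put
\[
\Theta_\ell=\theta_\ell-\vartheta_\eps(g_\ell)=2\cG(g'_{\rm out}-g'_{\rm in},\cdot).
\]
Here $g'_{\rm out}$ is the velocity of this solution, and $g'_{\rm in}$ is the velocity at the boundary of the solution from Lemma \ref{inner}. Our aim is to make $\Theta_\ell$ vanish. Both solutions satisfy \eqref{C}, so we always have
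\begin{equation}\label{energy}
\Theta_\ell(g'_{\rm out}+g'_{\rm in})=0.
\end{equation}

Let $\cS$ be the set of $g\in\cM$ such that $\tr(g|_\fp)=ka(t_0)^2$ and the off-diagonal block of $g$ is a coclosed one-form. It is an open subset of an affine space, and it contains every $g^h_{t_0}$. Its tangent space is $\cT=\{\alpha=0,\ A_e=0\}$. The fields $W^*$ with $W\in\mathcal{W}$ are tangent to $\cS$. We first match the solutions along $\cS$.

\begin{lemma}\label{match}
For large $\ell$, the equations
\begin{equation}\label{partial}
g_\ell\in\cS,\qquad\Theta_\ell|_\cT=0
\end{equation}
have a solution $(\rho,\omega,\zeta,\tau)$ that depends smoothly on $\phi\in\Gamma$. As $\ell\to\infty$, the pair $(\varpi,\tau)$ converges to $(\varpi_\phi,\tau_0)$ uniformly in $\phi$.
\end{lemma}
\begin{proof}
There are $\dim\cM$ equations and as many unknowns. Work near one point $\phi_0$, and put $h=h_{\phi_0}$. Let $\cT'\subset\cT$ be the subspace on which the neutral modes vanish, and let $\mathcal{W}_h$ consist of the $h$-self-adjoint elements of $\mathcal{W}$. For $g\in\cS$ near $g^h_{t_0}$, we have $\cT=\cT'\oplus\{W^*(g):W\in\mathcal{W}_h\}$. Thus \eqref{partial} is locally equivalent to
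\begin{equation}\label{split}
g_\ell\in\cS,\qquad\Theta_\ell|_{\cT'}=0,\qquad\ell\,\Theta_\ell(W^*)=0\quad(W\in\mathcal{W}_h).
\end{equation}
By \eqref{rW}, $\theta(W^*)$ changes by $O(\eps)$ on the interval of length $\tau$. By Lemma \ref{inner}, $\vartheta_\eps(W^*)=O(\eps)$. Both estimates hold in $C^1$. Since $\ell\eps\to0$, Lemma \ref{outer} shows that \eqref{split} converges in $C^1$ to the system
\begin{equation}\label{limit}
g_\infty\in\cS,\qquad\Theta_\infty|_{\cT'}=0,\qquad2\sqrt{\det(\rho\hat x)}\,\tr(\omega_2W)=0\quad(W\in\mathcal{W}_h).
\end{equation}
By \eqref{grad}, $(\varpi_\phi,\tau_0)$ solves \eqref{limit} for all $\phi$ near $\phi_0$. We claim that the linearisation at $\phi_0$ is injective.

Let $(\dot\rho,\dot\omega,\dot\zeta,\dot\tau)$ be in the kernel. Parametrise the limit solutions so that the matching point is $t=t_0$. Their derivative is a solution $u$ of the linearisation of \eqref{E} and \eqref{C}, and $u(t_0)\in\cT$. Differentiating at fixed $t$ rather than at fixed $\sigma$ affects only $\alpha$ and $\beta$. So Lemma \ref{outer}(i) gives
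\[
\eta_i=O(1),\qquad A=O(e^{c\sigma})\qquad\text{as }t\to T.
\]
On the other hand, by Lemma \ref{model}, $\int^t\Omega^{-1}$ grows like $\sigma$ for the modes of $\eta_i$ and like $e^{2c\sigma}$ for those of $A$. Therefore
\begin{equation}\label{noflux}
\text{no mode of $u$ has its flux bounded away from zero near $T$.}
\end{equation}

Now differentiate the family of Lemma \ref{inner} in the direction $u(t_0)$, and write the result as $u_0+\mathcal{L}_Y\bg^h$. Since $u(t_0)\in\cT$, we get $y_0=0$ and $X^*=0$ as in the proof of that lemma. So $Y$ agrees with a Killing field on the boundary, and does not affect the Cauchy data there. Consequently,
\[
u(t_0)=u_0(t_0),\qquad\dot\Theta_\infty=2\cG\big(u'(t_0)-u_0'(t_0),\cdot\big).
\]
This covector annihilates $\cT'$ by assumption, and it annihilates the velocity of the model by \eqref{energy}. That velocity and the $\beta$-direction span the $(\alpha,\beta)$-plane, because $a'>0$. This plane and the different modes are mutually $\cG$-orthogonal. Hence $\alpha$, $\beta$ and the non-neutral modes of $\eta_1,\eta_2,A_c$ have the same Cauchy data for $u$ as for $u_0$, and so they agree for all $t$.

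By Lemma \ref{regular} and \eqref{noflux}, these modes vanish, $\alpha=0$ and $\beta$ is constant. The neutral modes of $u$ and the modes of $A_e$ have constant flux, so they are constant by \eqref{noflux}. Since $A_e(t_0)=0$, we conclude that $u$ is the variation of the model produced by a variation $\dot h$ within $\cN$.

Such a variation does not change the function $\sigma(t)$, so $\dot\tau=0$. Letting $\sigma\to\infty$ shows that the linearisation of \eqref{limitmodel} holds. Thus $\dot\zeta$, $\dot\rho$ and $\dot\omega_1$ vanish, and $\dot h$ is tangent to $\cN_{\phi_0}$. By \eqref{grad}, the linearisation of the last equation in \eqref{limit} says that $\dot h$ lies in the kernel of the Hessian of $f_{\phi_0}$. So $\dot h=0$ and $\dot\omega_2=0$, which proves the claim.

The implicit function theorem now gives a solution of \eqref{partial} for large $\ell$ and $\phi$ near $\phi_0$. It is unique in a neighbourhood independent of $\ell$, it is smooth in $\phi$, and it converges uniformly to $(\varpi_\phi,\tau_0)$. Finitely many of these neighbourhoods cover $\Gamma$. The equations \eqref{partial} do not involve $\phi_0$, so for large $\ell$ the local solutions agree on overlaps.
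\end{proof}

We can now prove Theorem \ref{main} for $k,m\ge1$. Fix a large $\ell$ and take the family from Lemma \ref{match}. Let $\mathcal{A}_{\rm in}$ be a primitive of $\vartheta_\eps$. Let $\mathcal{A}_{\rm out}$ be the action of the outer solution between the matching point and $\sigma=\ell$, and let $v_{\rm end}$ be the value of $v$ at $\sigma=\ell$. Define a smooth function on $\Gamma$ by
\[
F=\mathcal{A}_{\rm in}(g_\ell)+\mathcal{A}_{\rm out}-\frac{2(d-1)}{d}e^\ell v_{\rm end}.
\]
We differentiate using Lemma \ref{basic}(ii). The terms at the matching point add up to $-\Theta_\ell(\dd g_\ell)$, which vanishes by \eqref{partial}. At $\sigma=\ell$, the variation of the scale $\rho$ contributes
\[
(1-d)\xi v_{\rm end}\,\dd\ln\rho=\frac{2(d-1)}{d}e^\ell\,\dd v_{\rm end},
\]
which cancels against the last term of $F$. So the derivatives of $F$ along the generators of $\Gamma$ are the numbers $\theta(X^*)$ at $\sigma=\ell$.

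Choose a critical point $\phi$ of $F$. Then the outer solution satisfies \eqref{M}, as does the inner one. Hence $\Theta_\ell$ annihilates every $X^*$, as well as $\cT$ and $g'_{\rm out}+g'_{\rm in}$. At the model these vectors span the tangent space of $\cM$, since the $X^*$ supply the directions $A_e$ and the velocity has non-zero $\alpha$-component. By uniform convergence, they also span it when $\ell$ is large. Therefore $\Theta_\ell=0$.

The two solutions now have the same Cauchy data. In normal coordinates about the matching orbit they solve the same regular ODE, so together they form a smooth invariant Einstein metric with $\lambda=d>0$. It is defined on $G\times_KD$ with a collar attached, which is equivariantly diffeomorphic to $M$. Its boundary metric is $\rho e^{2q\ell}\,\phi\cdot\hat g$, and a constant rescaling completes the proof in this case.

\section{The Ball}
It remains to treat $M=D^{d+1}$, where the singular orbit is a point. We again fix $\lambda=d$. A round boundary metric is filled by a spherical cap, after rescaling. By (S2), there are two further cases. In both, $m$ now denotes the dimension of the horizontal space of a Hopf fibration. The curvature formulas below can be found in \cite{Ziller}.

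In the \emph{two-function case}, the fibres have dimension $l\in\{1,3,7\}$ and $m>0$. The metric $g_t$ is obtained from the unit round metric by multiplying its vertical part by $a^2$ and its horizontal part by $b^2$. With $\rho=a/b$, the eigenvalues of $r$ satisfy
\begin{equation}\label{two}
\begin{gathered}
b^2r_a=(l-1)\rho^{-2}+m\rho^2,\qquad b^2r_b=d-1+2l(1-\rho^2),\\
b^2(r_a-r_b)=(\rho^2-1)\big(m+2l-(l-1)\rho^{-2}\big).
\end{gathered}
\end{equation}
In the \emph{quaternionic case}, $d=m+3$ and $m=4(n-1)\ge0$. We take an orthonormal basis $e^1,e^2,e^3$ of the $Sp(n)$-invariant one-forms that diagonalises $\hat g$, and put $g_t=\sum a_i^2(e^i)^2+b^2g_{\rm hor}$. Then
\begin{equation}\label{quat}
r_1=2\frac{a_1^4-(a_2^2-a_3^2)^2}{a_1^2a_2^2a_3^2}+m\frac{a_1^2}{b^4},\qquad r_b=\frac{m+8}{b^2}-2\frac{a_1^2+a_2^2+a_3^2}{b^4},
\end{equation}
and $r_2,r_3$ are obtained by permuting the indices. We write $\rho=a_1/b$. If $m=0$, the function $b$ is omitted. If $m>0$ and $a_1=a_2=a_3$, we recover the two-function case with $l=3$.

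\begin{lemma}\label{origin}
Denote the metric functions in either case by $f_i$, and their multiplicities by $d_i$. For each vector $w$ with $\sum d_iw_i=0$, there is a unique solution of \eqref{E} for which $\ln(f_i/t)=(w_i-\frac16)t^2+O(t^4)$ is even and analytic. It depends continuously on $w$ and defines a smooth Einstein metric on a ball.
\end{lemma}
\begin{proof}
For $\psi_i=\ln(f_i/t)$, equation \eqref{E} is
\[
t^2\psi_i''+d\,t\psi_i'+(1+t\psi_i')\sum_jd_jt\psi_j'=r_i(e^\psi)-(d-1)-\lambda t^2.
\]
By \eqref{two} and \eqref{quat}, the differential of $\psi\mapsto r(e^\psi)$ at $0$ is $2(d+1)$ on trace-free vectors and $-2(d-1)$ on constant vectors. So $P(j)$ equals $(j-2)(j+d+1)$ and $(j+1)(j+2d-2)$ on these subspaces, and Lemma \ref{series} applies. Equations \eqref{C} and \eqref{M} follow from Lemma \ref{basic}(i) by letting $t\to0$.

The forms $t^2e^i$ are smooth on $\mathbb{R}^{d+1}$. So is $t^4g_{\rm vert}$, because the metric of the projective space in normal coordinates differs from that of the sphere by $\sin^4t\,g_{\rm vert}$. Since $(f_i^2-t^2)/t^4$ is even and analytic, the metric is smooth at the origin.
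\end{proof}

For $w=0$, the solution is the round sphere. In each case we let $(0,T)$ be the maximal interval of existence. We will twice use the following observation. Suppose that $u$ is a bounded function on $[t_1,T)$ such that, for some $C>0$,
\begin{equation}\label{volume}
u'(t_1)>0,\qquad C(vu')'\ge v\max\{0,-S\}.
\end{equation}
Then $v$ is bounded away from zero on $[t_1,T)$. Indeed, integrating $v''=v(S-d\lambda)$ gives $v'\ge-Cvu'-C_1$. Since $vu'$ has a positive lower bound, $(\ln v)'\ge-C_2u'$.

\begin{lemma}\label{up}
In the two-function case, if $w_a>w_b$, then $\rho'>0$ and $\rho$ increases from $1$ to $\infty$.
\end{lemma}
\begin{proof}
Let $u=\ln\rho$. By \eqref{two}, $(vu')'=v(r_a-r_b)$ is positive while $\rho>1$, so $u'>0$ throughout. If $u$ were bounded, then $|S|\le Cb^{-2}$ and \eqref{volume} would hold. Then $g_t$ would stay in a compact set as $t\to T$, contrary to Lemma \ref{basic}(iii).
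\end{proof}

The values $\rho<1$ are attained by geodesic balls in projective spaces, for which $a=\sin t\cos t$ and $b=\sin t$. If $\hat g$ is a non-round metric of two-function type, then $G$ preserves the vertical and horizontal spaces, since they are the eigenspaces of $\hat g$ relative to the round metric. So these solutions are $G$-invariant. After rescaling, they prove Theorem \ref{main} in the two-function case.

In the quaternionic case, put $u_j=\ln(a_1/a_j)$ for $j=2,3$, and $u=u_2+u_3$. Parametrise the initial data by
\[
w_1-w_2=\delta s,\qquad w_1-w_3=\delta(1-s),\qquad w_1-w_b=\mu,
\]
where $\delta\ge0$ and $s\in[0,1]$. By uniqueness, $w_i=w_j$ implies $a_i\equiv a_j$.

\begin{lemma}\label{aniso}
If $\delta>0$, then $u_2,u_3\ge0$, $u'>0$, and $u\to\infty$ as $t\to T$.
\end{lemma}
\begin{proof}
For $\{i,j\}=\{2,3\}$, \eqref{quat} gives
\[
(vu_j')'=v(a_1^2-a_j^2)\left(4\frac{a_1^2+a_j^2-a_i^2}{a_1^2a_2^2a_3^2}+\frac m{b^4}\right).
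\]
The last factor is positive while $a_1\ge a_2,a_3$. So each $u_j$ either vanishes identically or has positive derivative throughout.

Suppose that $u$ is bounded. On an interval $[t_1,T)$, the function $(vu')'/v$ is then at least a positive multiple of $a_1^{-2}+ma_1^2b^{-4}$, and $-S$ is at most a multiple of the same quantity. By \eqref{volume}, $v$ is bounded away from zero. If $m=0$, this contradicts Lemma \ref{basic}(iii). If $m>0$, we reach the same contradiction once we have bounded $\ln\rho$.

Since $a_1\ge a_2,a_3$, we have
\begin{equation}\label{lower}
b^2(r_1-r_b)\ge2\rho^{-2}+(m+2)\rho^2-(m+8).
\end{equation}
This is positive outside a compact range of $\rho$. Within any compact range of $\rho$, the metric $g_t$ lies in a compact set. So $(v(\ln\rho)')'=v(r_1-r_b)$ is bounded below, and hence so is $\ln\rho$. For large $\rho$, \eqref{quat} gives $b^2(r_1-r_b)\le C\rho^2$ and $b^2S\le-\rho^2$. It follows that $r_1-r_b\le C_1-CS$ on $[t_1,T)$, and so $(v(\ln\rho)')'\le C_2-Cv''$. Integrating twice gives $\ln\rho\le C_3-C\ln v$, as required.
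\end{proof}

For $m>0$, we also need solutions along which $\rho$ becomes small and stays small under perturbation. Where $\xi<0$, define
\[
\Xi=v\left(\frac{b'}b+\frac\lambda\xi\right),\qquad\text{so that}\qquad\Xi'=vr_b-\lambda v\frac{\xi'}{\xi^2}.
\]
If $\rho\le1$, then $r_b>0$ and $\Xi$ is increasing. Also, $\Xi>0$ implies $b'>0$. We obtain the following.

\medskip
\noindent($*$) Suppose that $\xi<0$ and $\Xi>0$ at some time. From then on, as long as $\rho\le1$, these inequalities persist, $b$ increases, and both $v$ and $\rho^3e^{-u}=v/b^d$ decrease.

\begin{lemma}\label{down}
Let $m>0$ and $\delta=0$. If $\mu<0$ is sufficiently close to $0$, then $\rho\to0$ as $t\to T$, and $\xi<0$ and $\Xi>0$ near $T$.
\end{lemma}
\begin{proof}
Write $a=a_i$, $x=\rho^2$ and $\Psi=v(x^{-1}-1)$. For small $t>0$, we have $\Psi'>0$. Let $(0,t_\mu)$ be the largest initial interval on which $\Psi'>0$ and $x>\frac14$. On it, $x<1$ and $v\ge\Psi/3$, so $t_\mu<T$ by Lemma \ref{basic}(iii).

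As $\mu\to0$, the solution converges to the round one on $(0,t_1]$ for each $t_1<\pi$. If $t_1$ is close to $\pi$, then $b^d\le8v(t_1)$ is small on $[t_1,t_\mu]$. Therefore
\begin{equation}\label{small}
\sup_{(0,t_\mu]}b^2(1-x)\to0\qquad\text{as }\mu\to0.
\end{equation}

Suppose that $\Psi'(t_\mu)=0$. At this time, $a'/a-b'/b=\frac12\xi(1-x)$, and \eqref{C} becomes
\[
x\xi^2=\chi\cdot\big(S-(d-1)\lambda\big),\qquad\chi=\frac{(m+3)x}{m+2-\frac34m(1-x)^2}.
\]
Put $\hat S=b^2S=6/x+m(m+8)-3mx$, which is positive. Using \eqref{two}, the equation $v''=v(S-d\lambda)$ and the inequality $(d-1)\chi\ge xd$, we find at $t_\mu$ that
\begin{align*}
b^2\frac{\Psi''}{\Psi}&=b^2\big(S-d\lambda-x\xi^2\big)+2m+12-\frac4x\\
&\ge\Big[\hat S(1-\chi)+2m+12-\frac4x\Big]-d\lambda b^2(1-x).
\end{align*}
Recall that $m\ge4$. For $x\in[\frac14,1]$, we have
\[
\chi\le\frac{m+3}{m+2}\cdot\frac{16x}{7+9x}.
\]
If $x\le\frac12$, then $\chi<1$, and the expression in square brackets is at least $2m-4\ge4$. If $x\ge\frac12$, then $1-\chi\ge-\frac1{m+2}$, and that expression is at least
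\[
2m+4-\frac{m^2+\frac{13}2m+12}{m+2}=\frac{m^2+\frac32m-4}{m+2}\ge3.
\]
By \eqref{small}, $\Psi''(t_\mu)>0$ when $|\mu|$ is small. This is impossible at a first zero of $\Psi'$.

Hence $x(t_\mu)=\frac14$. In particular, $t_\mu$ eventually exceeds any given $t_1<\pi$. Since $\xi$ is decreasing, $\xi(t_\mu)\to-\infty$ as $\mu\to0$. At $t_\mu$, the inequality $\Psi'\ge0$ says that $a'/a-b'/b\le\frac38\xi$. Therefore
\[
\frac{b'}b=\frac1d\left(\xi-3\Big(\frac{a'}a-\frac{b'}b\Big)\right)\ge\frac{|\xi|}{8d},
\]
and $\Xi(t_\mu)>0$ for small $|\mu|$. By ($*$), $b$ increases on $[t_\mu,T)$, while $a$ and $\rho$ decrease. If $\rho$ had a positive limit, $g_t$ would stay in a compact set. So $\rho\to0$.
\end{proof}

We now finish the proof of Theorem \ref{main}. Order the basis so that the boundary data satisfy $\hat a_1\ge\hat a_2,\hat a_3$. Up to scale, they are described by $\hat u_2,\hat u_3\ge0$ and, if $m>0$, by $\hat\rho>0$. The case $\hat u:=\hat u_2+\hat u_3=0$ has already been treated, so assume $\hat u>0$. For $\delta>0$, stop the solution at the time when $u=\hat u$. By Lemma \ref{aniso}, this time exists and depends continuously on $(\mu,s)$. At the stopping time,
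\begin{equation}\label{sides}
u_2=0\ \text{ if }s=0,\qquad u_2=u_3\ \text{ if }s=\tfrac12,\qquad u_3=0\ \text{ if }s=1.
\end{equation}
If $m=0$, the intermediate value theorem gives an $s$ with $u_2=\hat u_2$, and hence $u_3=\hat u_3$.

Suppose that $m>0$. For $\mu=1$ and $\delta=0$, Lemma \ref{up} provides a time at which $\rho>\max\{2,\hat\rho\}$ and $\rho'>0$. For small $\delta$ and all $s$, these inequalities still hold at that time, together with $u<\hat u$. By \eqref{lower}, $\rho$ then keeps increasing. So $\rho>\hat\rho$ at the stopping time.

Next, fix $\mu_-<0$ as in Lemma \ref{down}. For $\mu=\mu_-$ and $\delta=0$, there is a time at which $\xi<0$, $\Xi>0$ and $e^{\hat u/3}\rho<\min\{1,\hat\rho\}$. Again, for small $\delta$ and all $s$, these inequalities still hold at that time, together with $u<\hat u$. By ($*$), $\rho$ remains below $\min\{1,\hat\rho\}$ up to and including the stopping time.

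Fix such a $\delta>0$, and evaluate $\rho-\hat\rho$ and $u_2-\hat u_2$ at the stopping time. On the rectangle $[\mu_-,1]\times[0,1]$, the first function is negative for $\mu=\mu_-$ and positive for $\mu=1$. By \eqref{sides}, the second is non-positive for $s=0$ and non-negative for $s=1$. The Poincar\'e--Miranda theorem gives a common zero. The corresponding boundary metric is a multiple of $\hat g$.

It remains to check invariance under all of $G$. If two of the $\hat a_i$ coincide, we instead fix the corresponding value $s\in\{0,\frac12,1\}$ from \eqref{sides}, and, when $m>0$, apply the intermediate value theorem in $\mu$ alone. In this way, $\hat a_i=\hat a_j$ always implies $a_i\equiv a_j$. The group $G$ normalises $Sp(n)$, so it acts orthogonally on the span of $e^1,e^2,e^3$. It preserves $\sum\hat a_i^2(e^i)^2$, and hence each eigenspace of this form. So it preserves every $g_t$. A constant rescaling gives a $G$-invariant Einstein metric with positive Einstein constant that induces $\hat g$. This completes the proof of Theorem \ref{main}.

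\begin{thebibliography}{99}
\bibitem{Akbar} M. M. Akbar, Classical boundary-value problem in Riemannian quantum gravity and Taub-Bolt-anti-de Sitter geometries, arXiv:gr-qc/0301007.
\bibitem{AD} M. M. Akbar and P. D. D'Eath, Classical boundary-value problem in Riemannian quantum gravity and self-dual Taub-NUT-(anti)de Sitter geometries, arXiv:gr-qc/0202073.
\bibitem{AG} M. M. Akbar and G. W. Gibbons, Ricci-flat metrics with $U(1)$ action and the Dirichlet boundary-value problem in Riemannian quantum gravity and isoperimetric inequalities, arXiv:hep-th/0301026.
\bibitem{Anderson} M. T. Anderson, On boundary value problems for Einstein metrics, Geom. Topol. 12 (2008), 2009--2045.
\bibitem{BSW} R. F. Baierlein, D. H. Sharp and J. A. Wheeler, Three-dimensional geometry as carrier of information about time, Phys. Rev. 126 (1962), 1864--1865.
\bibitem{Besse} A. L. Besse, \emph{Einstein Manifolds}, Springer, Berlin, 1987.
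\bibitem{But1} T. Buttsworth, The Dirichlet problem for Einstein metrics on cohomogeneity one manifolds, arXiv:1710.02037.
\bibitem{But2} T. Buttsworth, Cohomogeneity-one quasi-Einstein metrics, arXiv:1807.10920.
\bibitem{DeWitt} B. S. DeWitt, Quantum theory of gravity. I. The canonical theory, Phys. Rev. 160 (1967), 1113--1148.
\bibitem{EW} J.-H. Eschenburg and M. Y. Wang, The initial value problem for cohomogeneity one Einstein metrics, J. Geom. Anal. 10 (2000), 109--137.
\bibitem{Jantzen} R. T. Jantzen, Spatially homogeneous dynamics: a unified picture, arXiv:gr-qc/0102035.
\bibitem{VZ} L. Verdiani and W. Ziller, Initial value problems on cohomogeneity one manifolds, I, arXiv:2412.06058.
\bibitem{Waldron} A. Waldron, Milne and torus universes meet, arXiv:hep-th/0408088.
\bibitem{York} J. W. York, Role of conformal three-geometry in the dynamics of gravitation, Phys. Rev. Lett. 28 (1972), 1082--1085.
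\bibitem{Ziller} W. Ziller, Homogeneous Einstein metrics on spheres and projective spaces, Math. Ann. 259 (1982), 351--358.
\end{thebibliography}
\end{document}
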